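\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\sG}{\mathsf G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The range of Basmajian's identity in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Basmajian's identity for all $\Theta$-positive representations of compact bordered surfaces, with no condition on the boundary holonomy. We refine it to a vector-valued identity, which for split groups computes the whole Jordan projection of a boundary curve. Along the way we show that the identity holds for every positive cross ratio, continuous or not. For linear representations that need be neither positive nor Anosov, we show that the identity holds whenever the series converges absolutely, and that this happens exactly when a Poincar\'e series converges at exponent one. Finally, we deduce the corresponding McShane--Mirzakhani identities.
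\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Sigma$ is a compact connected oriented surface with $m\ge1$ boundary components and negative Euler characteristic, and $\Gamma=\pi_1(\Sigma)$. For a hyperbolic metric with geodesic boundary, Basmajian \cite{Bas} showed that
\[
\ell(\partial\Sigma)=\sum_x 2\log\coth\frac{\ell(x)}2 ,
\]
where $x$ runs over the oriented geodesic arcs that meet $\partial\Sigma$ at right angles at both ends. Each summand is the logarithm of a cross ratio of four points at infinity, so the formula can also be written down in higher rank. Vlamis and Yarmola \cite{VY} proved it for Hitchin representations into $\mathrm{PSL}(n,\R)$ with purely loxodromic boundary holonomy. Fanoni and Pozzetti \cite{FP} proved it for maximal representations into $\mathrm{Sp}(2n,\R)$ with Shilov hyperbolic boundary holonomy. He \cite{He1,He2} studied it for Schottky groups and hyperconvex Anosov representations, and He and Wu \cite{HW} over non-Archimedean local fields.

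In this paper we prove the identity for all $\Theta$-positive representations in the sense of \cite{GW,GLW}, and we find its exact domain of absolute convergence among real and complex linear representations. We first fix some notation; details are in \S\ref{sec:background}.

Choose primitive elements $\al_1,\dots,\al_m\in\Gamma$ representing the boundary components, oriented with $\Sigma$ on the left, and put $H_i=\la\al_i\ra$. Following \cite{VY}, we index orthogeodesics by double cosets. Let $\cO_{i,j}=H_i\backslash\Gamma/H_j$, with the trivial double coset removed when $i=j$, and let $\cO_i=\bigsqcup_j\cO_{i,j}$.

Let $\sG$ be a connected semisimple Lie group with finite center and a $\Theta$-positive structure. Write $\lambda\colon\sG\to\fa$ for the Jordan projection and $\omega_\theta$ for the fundamental weight of $\theta\in\Theta$. Let $\fa_\Theta\subset\fa$ be the common kernel of the simple roots outside $\Theta$, and let $\lambda_\Theta(g)\in\fa_\Theta$ be the vector on which each $\omega_\theta$, $\theta\in\Theta$, takes the same value as on $\lambda(g)$. For $\rho\colon\Gamma\to\sG$ set
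\[
\ell^\theta_\rho(\gamma)=\omega_\theta\big(\lambda(\rho(\gamma))\big)+\omega_\theta\big(\lambda(\rho(\gamma)^{-1})\big).
\]
A $\Theta$-positive representation assigns flags to the fixed points of peripheral elements. For $x=H_igH_j$, let $G^\theta_\rho(x)$ be the logarithm of the $\omega_\theta$ cross ratio of the flags at $\al_i^\pm$ and $g\al_j^\pm$. In \S\ref{sec:positive} we also define a vector $R_\rho(x)\in\fa_\Theta$. It depends only on these four flags when $\rho(\al_i)$ is $\Theta$-loxodromic, and is a monotone limit of such invariants in general. Our main theorem is the following.

\begin{thm}[Basmajian's identity for positive representations]\label{thm:positive}
Let $\rho\colon\Gamma\to\sG$ be a $\Theta$-positive representation. For every $i$ and every $\theta\in\Theta$,
\[
\ell^\theta_\rho(\al_i)=\sum_{x\in\cO_i}G^\theta_\rho(x)
\qquad\text{and}\qquad
\lambda_\Theta(\rho(\al_i))=\sum_{x\in\cO_i}R_\rho(x).
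\]
Moreover, $0\le\theta(R_\rho(x))\le G^\theta_\rho(x)$ for every $x\in\cO_i$.
\end{thm}

The boundary holonomy may be loxodromic, unipotent, or anything in between. The first identity contains the cross ratio identities of \cite{VY} and \cite{FP}. When $\sG$ is split and $\Theta$ consists of all simple roots, the second writes the entire Jordan projection as a sum of vectors in the Weyl chamber. For a Hitchin representation it therefore computes each ratio $\lambda_k/\lambda_{k+1}$ of consecutive eigenvalues, whereas \cite{VY} computes $\lambda_1/\lambda_n$; see \eqref{eq:hitchin}. For $\mathrm{PGL}(n,\R)$, ratios of the kind defining $R_\rho$ appear in the McShane identities of Huang and Sun \cite{HS}.

The proof in \cite{VY} shows that the limit set has length zero. For Anosov and cusped positive representations, statements of that type can also be drawn from the critical exponent bounds in \cite{PSW,CZZ,Yao}. In the generality of Theorem \ref{thm:positive} the limit set can have positive length. We use instead a counting argument that needs only positivity and invariance, and which also gives:

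\begin{thm}\label{thm:cross}
Let $c$ be a positive cross ratio on the peripheral fixed points of $\Gamma$, not assumed to be continuous. Then its periods satisfy
$\ell_c(\al_i)=\sum_{x\in\cO_i}G_c(x)$ for every $i$.
\end{thm}

We then drop positivity. Let $\rho\colon\Gamma\to\mathrm{GL}(V)$ be a real or complex representation. We call $\rho$ \emph{admissible} if the terms of Basmajian's series are defined: each $\rho(\al_j)$ is biproximal or a cusp, and the relevant cross ratios $B_\rho(x)$ are finite and nonzero (see \S\ref{sec:linear}). All projective Anosov representations are admissible. The terms depend only on an irreducible subquotient $\rho_0$, the \emph{core}, which equals $\rho$ if $\rho$ is irreducible. We write $\sigma_1\ge\sigma_2\ge\cdots$ for singular values, and $\lambda_\pm$ for the eigenvalues of largest and smallest modulus.

\begin{thm}[The range of Basmajian's identity]\label{thm:range}
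For an admissible representation $\rho$ with core $\rho_0$, the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\sum_{x\in\cO_{i,j}}|B_\rho(x)-1|<\infty$ for some $i,j$ with $\rho(\al_i)$ and $\rho(\al_j)$ biproximal;
\item $\sum_{x\in\cO_i}|B_\rho(x)-1|<\infty$ for every $i$ with $\rho(\al_i)$ biproximal;
\item $\sum_{\gamma\in\Gamma}\frac{\sigma_2}{\sigma_1}(\rho_0(\gamma))<\infty$.
\end{enumerate}
If they hold, then for every $i$ with $\rho(\al_i)$ biproximal,
\begin{equation}\label{eq:product}
\frac{\lambda_+(\rho(\al_i))}{\lambda_-(\rho(\al_i))}=\prod_{x\in\cO_i}B_\rho(x).
\end{equation}
If $\rho$ is projective Anosov, they hold if and only if the critical exponent $\delta(\rho_0)$ of the series $\sum_\gamma\frac{\sigma_2}{\sigma_1}(\rho_0(\gamma))^s$ is less than $1$.
\end{thm}

The closest earlier results are due to He. For Schottky groups, the series converges absolutely if and only if the limit set has dimension less than one \cite{He1}. For $(1,1,2)$-hyperconvex Anosov representations this dimension bound is sufficient, and the identity is obtained by analytic continuation along paths starting at real representations \cite{He2}. Theorem \ref{thm:range} needs no hyperconvexity, no path and no Anosov hypothesis, and it gives the converse in every dimension.

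We prove Theorems \ref{thm:cross}, \ref{thm:positive} and \ref{thm:range} in \S\ref{sec:cross}, \S\ref{sec:positive} and \S\ref{sec:linear}, respectively. In \S\ref{sec:mcshane} we deduce McShane--Mirzakhani identities, removing the H\"older hypothesis of Labourie and McShane \cite{LM}.

\section{Background}\label{sec:background}

\subsection{Gaps}\label{sec:gaps}
Fix a hyperbolic metric on $\Sigma$ with geodesic boundary. Then $\Gamma$ acts on $S^1=\partial\mathbb H^2$, and its limit set is a Cantor set $\Lambda$, which we identify with the Gromov boundary. We write $[x,y]$ for the counterclockwise arc from $x$ to $y$.

A \emph{boundary element} is a conjugate $\be$ of some $\al_j$. Its \emph{gap} is the arc $I_\be=[\be^-,\be^+]$ from its repelling to its attracting fixed point. The gaps are the closures of the components of $S^1\smallsetminus\Lambda$, and $I_\be$ has stabilizer $\la\be\ra$. Let $\Lambda_0$ be the set of endpoints of gaps.

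For a boundary element $\al$, order $S^1\smallsetminus I_\al$ counterclockwise, so that $\al x<x$. A \emph{fundamental interval} is an arc $D=[\al\zeta,\zeta]$ with $\zeta\in\Lambda_0\smallsetminus I_\al$. If $\al=\al_i$, the gaps contained in $D$ are in bijection with $\cO_i$: the double coset $H_igH_j$ corresponds to the unique $\la\al\ra$-translate of $gI_{\al_j}$ in $D$.

We also use a second model. An ideal triangulation of the interior of $\Sigma$, with all shears zero, realizes $\Gamma$ as a subgroup of finite index in $\mathrm{PSL}(2,\Z)$. There is a monotone equivariant map $\kappa\colon S^1\to\R\bP^1$ that collapses each gap to a point and identifies nothing else. It induces a bijection from the set of gaps to $\mathbb Q\cup\{\infty\}$. Two subsets of $S^1$ are \emph{separated} if their images under $\kappa$ are disjoint.

\subsection{Cross ratios}
Let $X$ be a $\Gamma$-invariant set with $\Lambda_0\subset X\subset\Lambda$. By an \emph{interval} we mean an arc with endpoints in $X$. A \emph{cross ratio} on $X$ is a $\Gamma$-invariant real function $c(I,J)$ of ordered pairs of disjoint intervals that is additive, in each variable, under subdivision. It is \emph{positive} if $c\ge0$. In the multiplicative notation of \cite{VY},
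\[
c([x,x'],[y,y'])=\log B(x',y',x,y).
\]
Positive cross ratios are closely related to geodesic currents \cite{BIPP}, and are discontinuous when the current has atoms. A \emph{partial} cross ratio is one defined only on separated pairs; this allows it to blow up across a gap, as happens at a cusp. In either case we put
\[
\ell_c(\al)=c(I_\al,D),\qquad G_c(H_igH_j)=c(I_{\al_i},gI_{\al_j}).
\]
By additivity and invariance, the \emph{period} $\ell_c(\al)$ does not depend on the fundamental interval $D$.

\subsection{Positive representations}\label{sec:theta}
Let $P=LU$ be the parabolic subgroup of $\sG$ defined by $\Theta$, with Levi factor $L$ and unipotent radical $U$, and let $\cF=\sG/P$. Let $x_+$ and $x_-$ be the flags fixed by $P$ and by the opposite parabolic subgroup. The group $U$ acts simply transitively on the flags transverse to $x_+$. Let $\chi\colon P\to\fa_\Theta$ be the continuous homomorphism that equals $\log$ on $\exp\fa_\Theta$.

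We have $\fu/[\fu,\fu]=\bigoplus_{\theta\in\Theta}\fu_\theta$, where $\fu_\theta\subset\fu$ is the irreducible $L$-submodule containing the root space $\fg_\theta$. This gives homomorphisms $\pi_\theta\colon U\to\fu_\theta$; put $\pi=(\pi_\theta)_{\theta}$. A $\Theta$-positive structure consists of sharp closed convex cones $C_\theta\subset\fu_\theta$ with nonempty interior, invariant under $L^\circ$. Let $U^{\ge0}$ be the semigroup generated by the sets $\exp C_\theta$, and let $U^{>0}$ be its interior. Since $\pi_\theta$ is open, it maps $U^{>0}$ into the interior of $C_\theta$. We use the following results of Guichard and Wienhard \cite{GW}.

\begin{enumerate}[(P1)]
\item The interior of $C_\theta$ is a symmetric cone, and $L$ preserves $C_\theta\cup-C_\theta$. The space $\fg_\theta$ is a line, spanned by a vector $e_\theta\in C_\theta$, and $2\theta$ is not a root. Every element of $C_\theta$ is a sum of elements of $L^\circ\cdot e_\theta$.
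\item The semigroup $U^{>0}$ is normalized by $L^\circ$, has closure $U^{\ge0}$, and satisfies $U^{\ge0}U^{>0}U^{\ge0}\subset U^{>0}$. It is a connected component of the set of $u\in U$ such that $ux_-$ is transverse to $x_-$.
\end{enumerate}
(The last sentence of (P1) is the spectral theorem for symmetric cones \cite{FK}.) Fix a left-invariant Riemannian distance $d$ on $U$. If $w=\prod\exp e_r$ with each $e_r$ in one of the cones, then $d(1,w)\le\sum\|e_r\|\le C\|\sum e_r\|$ by sharpness. Hence
\begin{equation}\label{eq:squeeze}
d(u,uw)\le C\|\pi(w)\|\qquad(u\in U,\ w\in U^{\ge0}).
\end{equation}

A tuple of flags $(x_0,\dots,x_n)$, $n\ge2$, is \emph{positive} if, after translating by an element of $\sG$ and replacing some of the $C_\theta$ by $-C_\theta$, we have $x_0=x_+$ and $x_r=u_rx_-$ for $r\ge1$, with $u_{r+1}^{-1}u_r\in U^{>0}$. We call such a normalization a \emph{chart at $x_0$}. A different translation only conjugates the quotients $u_{r+1}^{-1}u_r$ by an element of $L$, and any one quotient determines the signs of the cones. Positivity is invariant under cyclic permutations \cite{GW,GLW}, and so passes to subtuples.

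A representation $\rho\colon\Gamma\to\sG$ is \emph{$\Theta$-positive} if there are a nonempty $\Gamma$-invariant set $A\subset S^1$ and an equivariant map $\xi_0\colon A\to\cF$ that sends cyclically ordered tuples to positive tuples \cite{GLW}. This includes the Hitchin representations of \cite{LM,VY}, the positive representations of Fock and Goncharov \cite{FG}, and all maximal representations into Hermitian groups of tube type \cite{BIW}.

\subsection{Weights and determinants}\label{sec:weights}
For $\theta\in\Theta$, choose an irreducible representation $V_\theta$ of $\sG$ whose lowest weight space is a line, of weight $-k_\theta\omega_\theta$ with $k_\theta$ a positive integer \cite{Tits}. A flag $x$ determines, equivariantly and up to scale, a vector $v_\theta(x)\in V_\theta$ and a covector $v^*_\theta(x)\in V_\theta^*$. Here $v_\theta(x_-)$ is a lowest weight vector and $v_\theta^*(x_+)$ is a highest weight vector. The maps $v^*_\theta$ embed $\cF$ in $\prod_\theta\bP(V^*_\theta)$. Flags $x,y$ are transverse if and only if $\la v_\theta^*(x),v_\theta(y)\ra\ne0$ for all $\theta\in\Theta$. The spectral radius of $g\in\sG$ on $V^*_\theta$ is $e^{k_\theta\omega_\theta(\lambda(g))}$. See \cite[\S3]{GGKW}.

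Let $\nu_\theta=\det^{1/r}$, where $\det$ is the Jordan algebra determinant of the symmetric cone and $r$ is its rank \cite{FK}. Extend it to $-C_\theta$ as an even function. If $\dim\fu_\theta=1$, it is just an absolute value. On the interior of $C_\theta$, the function $\nu_\theta$ is positive, smooth, homogeneous of degree one, and increasing for the order defined by the cone. It satisfies
\begin{equation}\label{eq:nu}
\nu_\theta(p\cdot a)=e^{\theta(\chi(p))}\nu_\theta(a)\qquad(p\in P).
\end{equation}
For $b\in C_\theta$, the ratio $\nu_\theta(a+b)/\nu_\theta(a)$ is a nonincreasing function of $a$, because the gradient of $\log\det$ at $a$ is $a^{-1}$ and inversion reverses the order.

\section{Positive Cross Ratios}\label{sec:cross}

We cut a fundamental interval along continued fraction cylinders. Subdivisions of this type go back to Bowditch's proof of McShane's identity \cite{Bow}, and Doan \cite{Doan} uses one for hyperbolic surfaces. To control the remainder, we exchange the roles of the two arguments of the cross ratio. This is a combinatorial form of Poincar\'e recurrence.

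\begin{prop}\label{prop:sum}
Let $c$ be a positive partial cross ratio on $\Lambda_0$ and let $\al=\al_i$. Suppose that $c(I_\al,J)\to0$ whenever $J$ has a fixed endpoint $p\in\Lambda_0\smallsetminus I_\al$ and shrinks to $p$. Then $\ell_c(\al)=\sum_{x\in\cO_i}G_c(x)$.
\end{prop}

\begin{proof}
Conjugating in $\mathrm{PSL}(2,\Z)$, assume that $\kappa(I_\al)=\infty$. Then $\al$ acts by $t\mapsto t-w$ for a positive integer $w$. Put $\mu(J)=c(I_\al,J)$. For an open arc $E\subset\R\bP^1$ with rational endpoints, let $\widehat E$ be the closure of $\kappa^{-1}(E)$.

A \emph{word of length $n$} is a sequence of integers $a=(a_0,\dots,a_n)$ with $0\le a_0<w$ and $a_1,\dots,a_n\ge1$. It defines $M_a\in\mathrm{PGL}(2,\Z)$ and an interval $J_a$ by
\[
M_a(t)=[a_0;a_1,\dots,a_{n-1},a_n+t]=\frac{p_n+tp_{n-1}}{q_n+tq_{n-1}},
\qquad J_a=\widehat{M_a(0,1)} ,
\]
where $p_n/q_n$ are the convergents. The gaps over $0,\dots,w-1$ and the intervals $J_a$ of length-zero words make up a fundamental interval $D$.

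Remove from $J_a$ the intervals $J_{(a,1)},\dots,J_{(a,k-1)}$ and the gaps over $M_a(1/2),\dots,M_a(1/k)$. What is left is $\widehat{M_a(0,1/k)}$, which shrinks to an endpoint of $J_a$ as $k\to\infty$. By hypothesis,
\[
\mu(J_a)=\sum_{k\ge1}\mu(J_{(a,k)})+\sum_{k\ge2}\mu\big(\kappa^{-1}(M_a(1/k))\big).
\]
By induction $\mu(D)=S_n+r_n$, where $r_n$ is the sum of $\mu(J_a)$ over words of length $n$, and $S_n$ is the sum of $\mu$ over the gaps of $D$ contained in none of these $J_a$. Rational numbers have finite continued fractions, so $S_n$ increases to $\sum_{x\in\cO_i}G_c(x)$. It suffices to prove that $\sum_{n\ge2}r_n<\infty$.

Write $\mathrm{PGL}(2,\Z)=\bigsqcup_{h=1}^s\Gamma N_h$, and consider the pairs of separated intervals
\[
K_h=\widehat{N_h(0,1)},\qquad K_h'=\widehat{N_h(-\infty,-1)} .
\]
Let $a$ have length $n\ge2$, and write $M_a=\gamma N_h$ with $\gamma\in\Gamma$. Since $M_a^{-1}(\infty)=-q_n/q_{n-1}<-1$, the gap $\gamma^{-1}I_\al$ lies in $K'_h$. By invariance,
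\[
\mu(J_a)=c(\gamma^{-1}I_\al,K_h).
\]
The pair $(h,\gamma^{-1}I_\al)$ determines $a$. Indeed, if $a'$ gives the same pair, then $M_{a'}=\al^kM_a$ for some $k$. Both maps send $(0,1)$ into $(0,w)$, so $k=0$ and $a'=a$. As distinct gaps are disjoint, positivity and additivity in the first variable give
\[
\sum_{n\ge2}r_n\le\sum_{h=1}^s\ \sum_{I_\be\subset K_h'}c(I_\be,K_h)\le\sum_{h=1}^s c(K'_h,K_h)<\infty. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cross}]
We show that the hypothesis of Proposition \ref{prop:sum} is automatic when $c$ is defined on all disjoint pairs. Let $\be\ne\al$ be a boundary element. Choose disjoint intervals $J=[x,\be^-]$ and $I=[\be^+,y]$ that avoid $I_\al$. The gaps $\be^nI_\al$ are pairwise disjoint, and lie in $I$ for all $n\ge n_0$ if $n_0$ is large. Hence
\[
\sum_{n\ge n_0}c(I_\al,\be^{-n}J)=\sum_{n\ge n_0}c(\be^nI_\al,J)\le c(I,J)<\infty .
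\]
The intervals $\be^{-n}J$ shrink to $\be^-$, and $c(I_\al,\cdot)$ is monotone under inclusion. This proves the hypothesis at $\be^-$. The argument at $\be^+$ is symmetric.
\end{proof}

\section{Basmajian's Identity for Positive Representations}\label{sec:positive}

In this section $\rho$ is $\Theta$-positive, with positive map $\xi_0\colon A\to\cF$, and intervals have endpoints in $\Lambda$. Note that $\kappa(A)$ is dense, since $\Gamma$ acts minimally on $\R\bP^1$.

\subsection{The boundary map}
For $p\in\Lambda$, let $\xi(p)$ be the limit of $\xi_0(x)$ as $x\in A$ tends to $p$. The limit is taken from the right if $p$ is the terminal endpoint of a gap, and from the left otherwise. One-sided limits of positive maps are studied in \cite{FG,GLW}; we prove what we need.

\begin{lem}\label{lem:xi}
These limits exist, and $\xi\colon\Lambda\to\cF$ has the following properties.
\begin{enumerate}[\rm(1)]
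\item It is equivariant, continuous at each point of $\Lambda_0$, and positive on cyclically ordered tuples of pairwise separated points.
\item For each boundary element $\al$ and each choice of sign, $\rho(\al)^{\pm n}Y\to\xi(\al^\pm)$ for all $Y$ in a nonempty open subset of $\cF$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given finitely many points of $\Lambda$, choose $z\in A$ separated from them. In a chart at $\xi_0(z)$, write $\xi_0(x)=u(x)x_-$, and order the circle by cutting it at $z$. The map $\pi\circ u$ is monotone for the order defined by a sharp cone, so it has one-sided limits at the given points. By \eqref{eq:squeeze}, so does $u$.

If $p<p'$ are separated, choose $x<y$ in $A$ strictly between them. Then
\[
u(p')^{-1}u(p)=\big(u(p')^{-1}u(y)\big)\big(u(y)^{-1}u(x)\big)\big(u(x)^{-1}u(p)\big)\in U^{\ge0}U^{>0}U^{\ge0},
\]
which proves positivity by (P2). Equivariance is clear. Points of $\Lambda$ approach $p\in\Lambda_0$ only from the side on which $\xi(p)$ was defined, which gives continuity.

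(2) Fix separated points $\zeta<z$ in $\Lambda_0\smallsetminus I_\al$, and put $y_n=\xi(\al^n\zeta)$. The flags $Y$ such that $(\xi(\al^-),y_1,Y,y_0)$ is positive form an open set. It is nonempty because $1$ is in the closure of $U^{>0}$. For such $Y$ and $n\ge0$, put $Y_n=\rho(\al)^nY$. Both
\[
(y_{n+1},Y_n,y_n,\xi(\al^-))\quad\text{and}\quad(y_{n+1},y_n,\xi(z),\xi(\al^-))
\]
are positive. In a chart at $y_{n+1}$ they have the same signs, since they share the pair $y_n,\xi(\al^-)$. Thus $(y_{n+1},Y_n,y_n,\xi(z))$ is positive. In a chart at $\xi(z)$, the value of $\pi$ at $Y_n$ therefore lies between its values at $y_n$ and $y_{n+1}$. Since $y_n\to\xi(\al^+)$, \eqref{eq:squeeze} gives $Y_n\to\xi(\al^+)$. The argument for $\al^{-1}$ is symmetric.
\end{proof}

\begin{lem}\label{lem:eigen}
Let $\al$ be a boundary element. For each $\theta\in\Theta$, the eigenvalue of $\rho(\al)^{\pm1}$ on $v^*_\theta(\xi(\al^\pm))$ has maximal modulus. In a chart with $\xi(\al^+)=x_+$, we have $\chi(\rho(\al))=\lambda_\Theta(\rho(\al))$, and $\rho(\al)^{-1}$ has spectral radius at most $1$ on each $\fu_\theta$.
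\end{lem}

\begin{proof}
Let $W\subset V^*_\theta$ be the sum of the generalized eigenspaces of $\rho(\al)$ of maximal modulus. By irreducibility, the vectors $v^*_\theta(Y)$ with $Y$ in an open set span $V^*_\theta$. So some $Y$ as in Lemma \ref{lem:xi}(2) has a nonzero component in $W$, and the limit $v^*_\theta(\xi(\al^+))$ lies in $W$. The same applies to $\al^{-1}$.

An element $p\in P$ multiplies $v^*_\theta(x_+)$ by a scalar of modulus $e^{k_\theta\omega_\theta(\chi(p))}$. This proves the formula for $\chi$. It also follows from the first statement that the derivative of $\rho(\al)$ at $x_+\in\cF\subset\prod_\theta\bP(V_\theta^*)$ has spectral radius at most $1$. The tangent space $T_{x_+}\cF$ is dual to $\fu$, which proves the last claim.
\end{proof}

\subsection{Comparing roots with weights}
Put $f_\theta(u)=\la v^*_\theta(x_-),u\,v_\theta(x_-)\ra$ for $u\in U$. Thus $ux_-$ is transverse to $x_-$ if and only if every $f_\theta(u)$ is nonzero. The next lemma is a quantitative form of the positivity of the cross ratio, which was proved in \cite[Theorem A]{BGLPW}. The idea of comparing roots with cross ratios along orbits of root $\mathrm{SL}_2$'s, called photons, comes from that paper.

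\begin{lem}\label{lem:compare}
For $u\in U^{>0}$, $w\in U^{\ge0}$ and $\theta\in\Theta$,
\[
0\le\log\frac{\nu_\theta(\pi_\theta(uw))}{\nu_\theta(\pi_\theta(u))}\le\frac1{k_\theta}\log\frac{f_\theta(uw)}{f_\theta(u)} .
\]
\end{lem}

\begin{proof}
The first inequality holds because $\nu_\theta$ is increasing. For the second, write $k=k_\theta$ and $v=v_\theta(x_-)$. The element $w$ is a product of exponentials $\exp e$, with $e\in C_\eta$ and $\eta\in\Theta$, and $u\exp(te)\in U^{>0}$ for $t\ge0$. So it suffices to show, for every $u\in U^{>0}$ and every such $e$, that
\begin{equation}\label{eq:derivative}
\frac d{dt}\Big|_{0}\log\nu_\theta\big(\pi_\theta(u\exp te)\big)\le\frac1k\,\frac d{dt}\Big|_0\log\big|f_\theta(u\exp te)\big| .
\end{equation}
If $\eta\ne\theta$, then $e$ is a nilpotent element of the maximal parabolic subalgebra stabilizing $\R v$. So $ev=0$, and both functions of $t$ are constant. Suppose $\eta=\theta$. Both sides of \eqref{eq:derivative} are linear in $e$, and are unchanged when $u$ and $e$ are conjugated by $L^\circ$. By (P1) we may assume $e=e_\theta$.

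Let $p(t)=f_\theta(u\exp te)$. The flag $u^{-1}x_-$ is transverse to $x_-$, so it equals $\bar u x_+$ for some $\bar u$ in the unipotent radical opposite to $U$. Therefore $p(t)$ is a constant multiple of
\[
\la v^*_\theta(x_+),\ \bar u^{-1}\exp(te)\,v\ra .
\]
The vectors $e^jv$ span an irreducible module of dimension $k+1$ for the $\mathfrak{sl}_2$ generated by $\fg_{\pm\theta}$. Every negative root space other than $\fg_{-\theta}$ annihilates this module, because $v$ has lowest weight. So $\bar u^{-1}$ acts on it as an element of $\exp\fg_{-\theta}$, and a computation in $\mathrm{SL}_2$ gives $p(t)=p(0)(1+st)^k$ for some $s\in\R$. The right side of \eqref{eq:derivative} equals $s$.

Put $a=\pi_\theta(u)$, and let $t_1\in(0,\infty)$ be the largest number with $a-t_1e\in C_\theta$. Then $u\exp(-t_1e)\notin U^{>0}$. By (P2), one of the functions $f_\eta$ vanishes at $u\exp(-te)$ for some $t\in(0,t_1]$. Those with $\eta\ne\theta$ are constant along this path, so $p(-t)=0$. Hence $s=1/t\ge1/t_1$. On the other hand, $a+te\le(1+t/t_1)a$ for $t\ge0$ in the order of the cone. By monotonicity and homogeneity of $\nu_\theta$, the left side of \eqref{eq:derivative} is at most $1/t_1$.
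\end{proof}

\subsection{The identity}
For separated intervals $I=[x,x']$ and $J=[y,y']$, define
\[
c_\theta(I,J)=\frac1{k_\theta}\log\left|\frac{\la x'|y'\ra\,\la x|y\ra}{\la x'|y\ra\,\la x|y'\ra}\right|,
\qquad\text{where }\la x|y\ra=\la v^*_\theta(\xi(x)),v_\theta(\xi(y))\ra .
\]
The pairings are nonzero by Lemma \ref{lem:xi}, so $c_\theta$ is a partial cross ratio. We set $G^\theta_\rho=G_{c_\theta}$.

Next, fix a boundary element $\al$ and a chart at $\xi(\al^+)$. For $x\in\Lambda\smallsetminus I_\al$ write $\xi(x)=u(x)x_-$ and $t_\theta(x)=\pi_\theta(u(x))$. If $y<y'$ are separated, then $u(y')^{-1}u(y)\in U^{>0}$. If they are the ends of a gap, this quotient is in $U^{\ge0}$ by continuity. Define $R_\al([y,y'])\in\fa_\Theta$ by
\begin{equation}\label{eq:R}
\theta\big(R_\al([y,y'])\big)=\lim_{z\to\al^-}\log\frac{\nu_\theta(t_\theta(y)-t_\theta(z))}{\nu_\theta(t_\theta(y')-t_\theta(z))}\qquad(\theta\in\Theta),
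\end{equation}
where $z\in\Lambda\smallsetminus I_\al$. By \S\ref{sec:weights}, the logarithm is nonnegative and nonincreasing in $z$, so the limit exists. It is additive in the interval. By \eqref{eq:nu} it is independent of the chart and invariant under $\al$. We set $R_\rho(H_igH_j)=R_{\al_i}(gI_{\al_j})$.

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Let $I=[x,x']$ and $J=[y,y']$ be separated, and suppose first that $I$ is not a gap. Take a chart at $\xi(x')$ in which $\xi(x)=x_-$. Then $u(y')\in U^{>0}$ and $u(y)\in u(y')U^{\ge0}$, so Lemma \ref{lem:compare} gives
\[
c_\theta(I,J)=\frac1{k_\theta}\log\frac{f_\theta(u(y))}{f_\theta(u(y'))}\ge\log\frac{\nu_\theta(\pi_\theta(u(y)))}{\nu_\theta(\pi_\theta(u(y')))}\ge0 .
\]
Now apply this to $I=[z,\al^+]$ and let $z\to\al^-$. Since $\xi$ is continuous at $\al^-$, we get
\begin{equation}\label{eq:sandwich}
c_\theta(I_\al,J)\ge\theta(R_\al(J))\ge0 .
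\end{equation}
This proves the inequalities in the theorem, and shows that $c_\theta$ is positive. The hypothesis of Proposition \ref{prop:sum} holds because $\xi$ is continuous at the points of $\Lambda_0$.

Let $\al=\al_i$ and $D=[\al\zeta,\zeta]$. In the formula for $c_\theta(I_\al,D)$, take $\rho(\al)v_\theta(\xi(\zeta))$ as the vector at $\al\zeta$. The first statement of Lemma \ref{lem:eigen} then gives $c_\theta(I_\al,D)=\ell^\theta_\rho(\al)$. The first identity follows from Proposition \ref{prop:sum}.

By \eqref{eq:sandwich}, both $\theta\circ R_\al$ and $c_\theta(I_\al,\cdot)-\theta\circ R_\al$ are nonnegative additive functions of intervals. For each of them, the sum over the gaps in $D$ is at most the value on $D$. We have just shown that the sum of these two inequalities is an equality, so each of them is. Thus $R_\al(D)=\sum_{x\in\cO_i}R_\rho(x)$.

It remains to compute $R_\al(D)$. Let $T$ be the action of $\rho(\al)\in P$ on $\fu_\theta$, and put $b_n=t_\theta(\zeta)-t_\theta(\al^{-n}\zeta)$. Equivariance gives
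\[
t_\theta(\al\zeta)-t_\theta(\al^{-n}\zeta)=Tb_{n+1},\qquad b_n=\sum_{j=0}^{n-1}T^{-j}b_1 .
\]
Taking $z=\al^{-n}\zeta$ in \eqref{eq:R} and using \eqref{eq:nu}, we find
\[
\theta(R_\al(D))=\theta\big(\chi(\rho(\al))\big)+\lim_{n\to\infty}\log\frac{\nu_\theta(b_{n+1})}{\nu_\theta(b_n)} .
\]
The sequence $\nu_\theta(b_n)$ is nondecreasing, and by Lemma \ref{lem:eigen} it grows at most polynomially. So the last limit is zero. By the same lemma, $R_\al(D)=\lambda_\Theta(\rho(\al))$.
\end{proof}

\noindent\textbf{Remarks.}
(1) If $\rho(\al)$ is $\Theta$-loxodromic, Lemma \ref{lem:xi}(2) shows that $\xi(\al^\pm)$ are its attracting and repelling flags. They are transverse, so we may take $x_-=\xi(\al^-)$ and replace $t_\theta(z)$ by $0$ in \eqref{eq:R}. For a Hitchin representation into $\mathrm{PSL}(n,\R)$, work in an eigenbasis of $\rho(\al)$ ordered by decreasing eigenvalues $\lambda_1,\dots,\lambda_n$. Then $u(x)$ is upper unitriangular, and the second identity reads
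\begin{equation}\label{eq:hitchin}
\log\frac{\lambda_k}{\lambda_{k+1}}=\sum_{I_\be\subset D}\log\frac{u_{k,k+1}(\be^-)}{u_{k,k+1}(\be^+)}\qquad(1\le k<n).
\end{equation}
The first identity for $V_\theta=\R^n$ is the theorem of \cite{VY}.

(2) Let $\rho=\rho_1\oplus\rho_2$, where $\rho_1$ is a hyperbolic structure with geodesic boundary and $\rho_2$ is a complete structure of finite area on the interior of $\Sigma$. This is a maximal representation into $\mathrm{Sp}(4,\R)$. Its limit set lies in $\R\bP^1\times\R\bP^1$ and projects onto the second factor, so it has positive length. Theorem \ref{thm:positive} still applies.

(3) When $\Theta$ omits some simple roots, we compute only $\lambda_\Theta$, and claim nothing about the rest of the Jordan projection. For maximal representations, see the inequalities in \cite{FP}.

\section{Basmajian's Identity without Positivity}\label{sec:linear}

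Let $V$ be a real or complex vector space of finite dimension at least $2$, with an inner product, and let $\rho\colon\Gamma\to\mathrm{GL}(V)$. Since $\Gamma$ is free, this covers projective representations as well.

Call a boundary element $\be$ \emph{biproximal} if $\rho(\be)$ has a unique eigenvalue $\lambda_+$ of largest modulus and a unique eigenvalue $\lambda_-$ of smallest modulus, counted with multiplicity. In that case choose unit vectors $v(\be^\pm)$ and unit covectors $v^*(\be^\pm)$ with
\[
\rho(\be)v(\be^\pm)=\lambda_\pm v(\be^\pm),\qquad v^*(\be^\pm)\circ\rho(\be)=\lambda_\mp v^*(\be^\pm),
\]
and write $\la x|y\ra=\la v^*(x),v(y)\ra$. Call $\be$ a \emph{cusp} if all eigenvalues of $\rho(\be)$ have the same modulus.

We say that $\rho$ is \emph{admissible} if every boundary element is biproximal or a cusp, at least one is biproximal, and all four pairings $\la\al^\pm|\be^\pm\ra$ are nonzero whenever $\al\ne\be$ are biproximal. For $\al=\al_i$ biproximal and $\be=g\al_jg^{-1}\ne\al$, put
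\[
B_\rho(H_igH_j)=\frac{\la\al^+|\be^+\ra\,\la\al^-|\be^-\ra}{\la\al^+|\be^-\ra\,\la\al^-|\be^+\ra}
\]
if $\be$ is biproximal, and $B_\rho(H_igH_j)=1$ if $\be$ is a cusp.

\subsection{The core}
As $\be$ ranges over the biproximal boundary elements, let $W_1$ be the span of the $v(\be^\pm)$ and $W_2$ the common kernel of the $v^*(\be^\pm)$. The \emph{core} $\rho_0$ is the induced representation on $V_0=W_1/(W_1\cap W_2)$.

\begin{lem}\label{lem:core}
The core is admissible, with the same terms $B_\rho(x)$ and the same eigenvalues $\lambda_\pm$ of biproximal boundary elements. Its restriction to every subgroup of finite index is irreducible.
\end{lem}

\begin{proof}
The vectors $v(\be^\pm)$ and covectors $v^*(\be^\pm)$ descend to $V_0$ with the same pairings. They stay nonzero, because $\la\be^\mp|\be^\pm\ra\ne0$. This proves the first statement.

Let $W\ne0$ be a subspace of $V_0$ invariant under a subgroup of finite index. It contains a vector on which some $v^*(\be^\mp)$ does not vanish. Applying large powers of $\be^{\pm1}$ that lie in the subgroup shows that $v(\be^\pm)\in W$. By admissibility, the same argument now puts both $v(\al^+)$ and $v(\al^-)$ in $W$ for every biproximal $\al\ne\be$, and then for $\al=\be$. So $W=V_0$.
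\end{proof}

Until the proof of Theorem \ref{thm:range}, we assume that $\rho$ is its own core. We write
\[
\varphi(g)=\frac{\sigma_2}{\sigma_1}(\rho(g))=\frac{\|\wedge^2\rho(g)\|}{\|\rho(g)\|^2}.
\]

\begin{lem}\label{lem:span}
If $\be$ is biproximal, the $\Gamma$-orbit of $v(\be^+)\wedge v(\be^-)$ spans $\wedge^2V$, and that of $v^*(\be^+)\wedge v^*(\be^-)$ spans $\wedge^2V^*$.
\end{lem}

\begin{proof}
Let $v_\pm=v(\be^\pm)$, and let $W$ be the span of the orbit of $v_+\otimes v_-$. It is invariant under the Lie algebra $\fh$ of the Zariski closure of $\rho(\Gamma)$. By Lemma \ref{lem:core}, $\fh$ acts irreducibly on $V$.

Write $\fh=\fh_>\oplus\fh_\le$, the sums of the generalized eigenspaces of $\mathrm{Ad}\,\rho(\be)$ with modulus greater than $1$ and at most $1$. These are subalgebras. The first annihilates $v_+$, and the second preserves the line of $v_-$. By the Poincar\'e--Birkhoff--Witt theorem, $V=\mathcal U(\fh)v_-=\mathcal U(\fh_>)v_-$. Since $Y(v_+\otimes v)=v_+\otimes Yv$ for $Y\in\fh_>$, we get $v_+\otimes V\subset W$. The orbit of $v_+$ spans $V$, so $W=V\otimes V$. Now project to $\wedge^2V$. The same argument applies to the dual representation.
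\end{proof}

\subsection{From Basmajian's series to the Poincar\'e series}

\begin{prop}\label{prop:necessary}
Let $\al_i$ and $\al_j$ be biproximal. If $\sum_{x\in\cO_{i,j}}|B_\rho(x)-1|<\infty$, then $\sum_{g\in\Gamma}\varphi(g)<\infty$.
\end{prop}

\begin{proof}
Let $\al=\al_i$ and $\be=\al_j$. For signs $\epsilon,\epsilon'$ put $a_{\epsilon\epsilon'}(g)=\la v^*(\al^\epsilon),\rho(g)v(\be^{\epsilon'})\ra$, and let
\[
Q=a_{++}a_{--}-a_{+-}a_{-+}.
\]
Thus $Q(g)$ is the matrix coefficient of $\wedge^2\rho(g)$ given by $v^*(\al^+)\wedge v^*(\al^-)$ and $v(\be^+)\wedge v(\be^-)$.

Let $g$ lie in $x\in\cO_{i,j}$, so that $B=B_\rho(x)=a_{++}a_{--}/(a_{+-}a_{-+})$. Put $s=\log|a_{-+}/a_{+-}|$ and $t=\log|a_{++}/a_{--}|$. As each $|a_{\epsilon\epsilon'}|$ is at most $\|\rho(g)\|$,
\[
|Q(g)|=\frac{|B-1|}{|B|^{1/2}}\,|a_{++}a_{--}a_{+-}a_{-+}|^{1/2}\le\frac{|B-1|}{|B|^{1/2}}\,e^{-(|s|+|t|)/2}\,\|\rho(g)\|^2 .
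\]
Let $\ell_\al,\ell_\be>0$ be the values of $\log|\lambda_+/\lambda_-|$ for $\al$ and $\be$. Replacing $g$ by $\al^kg\be^l$ adds $(k\ell_\al+l\ell_\be,\,-k\ell_\al+l\ell_\be)$ to $(s,t)$. The sum of $e^{-(|s|+|t|)/2}$ over a translate of this lattice is bounded independently of the translate. Hence
\[
\sum_{g\in x}\frac{|Q(g)|}{\|\rho(g)\|^2}\le C\,\frac{|B_\rho(x)-1|}{|B_\rho(x)|^{1/2}} .
\]
The right side is summable over $\cO_{i,j}$. If $i=j$, the trivial double coset contributes at most $C\sum_{k\in\Z}\varphi(\al^k)$, which is finite because $\al$ is biproximal. So $\sum_{g\in\Gamma}|Q(g)|/\|\rho(g)\|^2<\infty$.

By Lemma \ref{lem:span}, there is a finite set $S\subset\Gamma$ such that $\|\wedge^2\rho(g)\|\le C\sum_{h,h'\in S}|Q(hgh')|$ for all $g$. Also $\|\rho(hgh')\|\le C\|\rho(g)\|$ for $h,h'\in S$. Therefore
\[
\sum_{g}\varphi(g)\le C\sum_{h,h'\in S}\sum_g\frac{|Q(hgh')|}{\|\rho(hgh')\|^2}<\infty. \qedhere
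\]
\end{proof}

\subsection{From the Poincar\'e series to the identity}
Give $\bP(V)$ the metric $d([a],[b])=\|a\wedge b\|/(\|a\|\|b\|)$. The construction of a boundary map from summable singular value gaps is due to Gu\'eritaud, Guichard, Kassel and Wienhard \cite[\S5]{GGKW}. What we add is that the map is dominated by a finite measure carried by the gaps.

\begin{lem}\label{lem:boundary}
Suppose that $\sum_g\varphi(g)<\infty$. There is a continuous equivariant map $\xi\colon\Lambda\to\bP(V)$ with the following properties.
\begin{enumerate}[\rm(1)]
\item If $g_n\to x\in\Lambda$, every limit point of $\rho(g_n)/\|\rho(g_n)\|$ has image $\xi(x)$.
\item If $\be$ is biproximal, then $\xi(\be^\pm)=[v(\be^\pm)]$. If $\be$ is a cusp, then $\xi(\be^+)=\xi(\be^-)$.
\item There are numbers $w(\be)\ge0$, indexed by boundary elements, with finite sum, such that
$d(\xi(x),\xi(y))\le\sum_{I_\be\subset[x,y]}w(\be)$ for all distinct $x,y\in\Lambda$.
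\end{enumerate}
\end{lem}

\begin{proof}
Embed a rose in $\Sigma$ as a spine. Its lift to the universal cover is a Cayley tree of $\Gamma$ whose set of ends is $\Lambda$. For $g\in\Gamma$, let $E(g)\in\bP(V)$ be a longest axis of the image of the unit ball under $\rho(g)$. Every nonzero vector $a$ satisfies
\[
d([\rho(g)a],E(g))\le\sigma_2(\rho(g))\,\frac{\|a\|}{\|\rho(g)a\|}.
\]
For a generator $s$, apply this with $a=\rho(s)a'$, where $a'$ is a vector most expanded by $\rho(gs)$ and mapped into $E(gs)$. We get $d(E(g),E(gs))\le C\varphi(g)$.

Give the edge $\{g,gs\}$ the weight $d(E(g),E(gs))$. The total weight of the tree is finite, so $E$ extends continuously to the ends. Call the extension $\xi$. Since $\varphi(g_n)\to0$ when $g_n\to x$, we obtain (1), and (1) implies equivariance.

The first part of (2) follows from (1) with $g_n=\be^{\pm n}$. For a cusp, let $1+N$ be the unipotent part of $\rho(\be)$, and let $N^k$ be the last nonzero power of $N$. The semisimple part commutes with $N$ and, after scaling, lies in a compact group. So all limit points of $\rho(\be)^n/\|\rho(\be)^n\|$, as $n\to+\infty$ or $n\to-\infty$, have the same image as $N^k$. This proves (2).

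Each edge of the tree is dual to an arc joining two boundary lines of the universal cover. We say that the edge is adjacent to the two corresponding gaps. Let $w(\be)$ be the total weight of the edges adjacent to $I_\be$. Then $\sum w(\be)$ is twice the weight of the tree. The distance $d(\xi(x),\xi(y))$ is at most the weight of the line from $x$ to $y$ in the tree. An edge lies on this line only if one of its two gaps is contained in $[x,y]$. This proves (3).
\end{proof}

\begin{prop}\label{prop:sufficient}
If $\sum_g\varphi(g)<\infty$ and $\al_i$ is biproximal, then $\sum_{x\in\cO_i}|B_\rho(x)-1|<\infty$ and \eqref{eq:product} holds.
\end{prop}

\begin{proof}
Let $\al=\al_i$ and $x\in\Lambda\smallsetminus I_\al$. By continuity, $\rho(\al)^n\xi(x)=\xi(\al^nx)\to[v(\al^+)]$. The hyperplane $\ker v^*(\al^-)$ is invariant under $\rho(\al)$ and does not contain $v(\al^+)$, so it cannot contain $\xi(x)$. In the same way, $\xi(x)\not\subset\ker v^*(\al^+)$. Thus
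\[
F(x)=\frac{\la v^*(\al^-),\xi(x)\ra}{\la v^*(\al^+),\xi(x)\ra}
\]
is a well-defined nonzero scalar. We have $F(\al x)=(\lambda_+/\lambda_-)F(x)$. By Lemma \ref{lem:boundary}(2), the term of a gap $I_\be$ is $F(\be^-)/F(\be^+)$.

Let $D=[\al\zeta,\zeta]$ be a fundamental interval. The compact set $\xi(\Lambda\cap D)$ avoids both hyperplanes. So for $x<y$ in $\Lambda\cap D$,
\begin{equation}\label{eq:lipschitz}
\left|\frac{F(x)}{F(y)}-1\right|\le C\,d(\xi(x),\xi(y))\le C\sum_{I_\be\subset[x,y]}w(\be).
\end{equation}
Applied to gaps, this proves absolute convergence. Now remove from $D$ a finite set $S$ of gaps, leaving intervals $[x_r,y_r]$. By telescoping,
\[
\frac{\lambda_+}{\lambda_-}=\frac{F(\al\zeta)}{F(\zeta)}=\prod_{I_\be\in S}\frac{F(\be^-)}{F(\be^+)}\cdot\prod_r\frac{F(x_r)}{F(y_r)} .
\]
By \eqref{eq:lipschitz}, $\sum_r|F(x_r)/F(y_r)-1|$ is at most $C$ times the sum of $w(\be)$ over the gaps of $D$ outside $S$. As $S$ exhausts these gaps, the last product tends to $1$.
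\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Clearly (b) implies (a). By Lemma \ref{lem:core}, we may apply Propositions \ref{prop:necessary} and \ref{prop:sufficient} to $\rho_0$. They show that (a) implies (c), and that (c) implies (b) and \eqref{eq:product}. It is also clear that $\delta(\rho_0)<1$ implies (c).

Suppose finally that $\rho$ is projective Anosov and that (c) holds, and let $\varphi$ refer to $\rho_0$. The dual of $\rho_0$ has gap function $g\mapsto\varphi(g^{-1})$, so Lemma \ref{lem:boundary} applies to both. We get maps $\xi$ and $\xi^*$ such that, if $g_n\to x$ and $g_n^{-1}\to y$, every limit point of $\rho_0(g_n)/\|\rho_0(g_n)\|$ has image $\xi(x)$ and kernel $\ker\xi^*(y)$.

The Anosov boundary maps of $\rho$ are continuous and transverse, and are given on $\Lambda_0$ by $v$ and $v^*$. They therefore descend to continuous transverse maps for $\rho_0$. These agree with $\xi$ and $\xi^*$ on the dense set $\Lambda_0$, hence everywhere. So $\xi(x)\not\subset\ker\xi^*(y)$ for $x\ne y$.

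It follows that $\|\rho_0(g)\|\|\rho_0(h)\|\le C\|\rho_0(gh)\|$ whenever the word lengths satisfy $|gh|=|g|+|h|$. Indeed, otherwise there would be such pairs with $g_n^{-1}\to y$ and $h_n\to x\ne y$, for which the normalized limits of $\rho_0(g_n)$ and $\rho_0(h_n)$ have product zero. This contradicts transversality.

Thus $\varphi(gh)\le C^2\varphi(g)\varphi(h)$ for these pairs, and the sums $Z_n(s)=\sum_{|g|=n}\varphi(g)^s$ satisfy $Z_{n+n'}(s)\le C^{2s}Z_n(s)Z_{n'}(s)$. By (c), $C^2Z_N(1)<1$ for some $N\ge1$. By continuity, $C^{2s}Z_N(s)<1$ for some $s<1$. Then $Z_n(s)$ decays exponentially, and $\delta(\rho_0)\le s<1$.
\end{proof}

\noindent\textbf{Remarks.}
(1) Passing to the core is necessary. Adding a trivial summand to a convex cocompact representation into $\mathrm{SL}(2,\R)$ doubles the critical exponent and changes no term of the series.

(2) By (c), absolute convergence of Basmajian's series forces $\rho$ to be discrete and faithful in $\mathrm{PGL}(V)$. We do not know whether (c) implies $\delta(\rho_0)<1$ without the Anosov hypothesis.

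\section{Relations to the McShane--Mirzakhani Identity}\label{sec:mcshane}

Let $\al=\al_i$, and let $\mathcal P_\al$ be the set of isotopy classes of embedded pairs of pants having the corresponding boundary component as a cuff. To each $Y\in\mathcal P_\al$, Labourie and McShane \cite{LM} associate a subset $J_Y$ of the circle $(S^1\smallsetminus I_\al)/\la\al\ra$. It is a union of one or two open arcs with endpoints in $\Lambda$. The sets $J_Y$ are pairwise disjoint, and the interior of each gap lies in exactly one of them \cite[\S7]{VY}. These are topological facts, and they partition $\cO_i$ into subsets $\cO_Y$.

Let $\mu$ be an additive $\al$-invariant function of intervals disjoint from $I_\al$. Write $H_\mu(Y)$ for the sum of $\mu$ over the closures of the arcs of $J_Y$, and $\mu(x)$ for its value on the gap of $x\in\cO_i$.

\begin{cor}
Let $\mu=c(I_\al,\cdot)$ for a positive cross ratio $c$ on $\Lambda$, or let $\mu=c_\theta(I_\al,\cdot)$ or $\mu=\theta\circ R_\al$ for a $\Theta$-positive representation $\rho$. Let $\ell$ be $\ell_c(\al)$, $\ell^\theta_\rho(\al)$ or $\theta(\lambda_\Theta(\rho(\al)))$, respectively. Then
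\[
\ell=\sum_{Y\in\mathcal P_\al}H_\mu(Y),\qquad\text{and}\qquad H_\mu(Y)=\sum_{x\in\cO_Y}\mu(x)\quad\text{for every }Y .
\]
\end{cor}

\begin{proof}
In each case $\mu$ is nonnegative and $\mu(D)=\ell$. By Theorems \ref{thm:cross} and \ref{thm:positive}, and the disjointness of the $J_Y$,
\[
\ell=\sum_Y\sum_{x\in\cO_Y}\mu(x)\le\sum_YH_\mu(Y)\le\mu(D)=\ell .
\]
The first inequality holds term by term, so each term is an equality.
\end{proof}

For H\"older cross ratios the first formula is the identity of \cite{LM}, which was observed in \cite{BGLPW} to apply to $\Theta$-positive representations. For simple roots of $\mathrm{PGL}(n,\R)$ and loxodromic boundary holonomy, identities of this form were proved in \cite{HS}. The second formula was noted for the Hitchin cross ratio in \cite{VY}.

\begin{thebibliography}{BGLPW}
\footnotesize

\bibitem[Bas]{Bas} A. Basmajian, \emph{The orthogonal spectrum of a hyperbolic manifold}, Amer. J. Math. 115 (1993), 1139--1159.

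\bibitem[BGLPW]{BGLPW} J. Beyrer, O. Guichard, F. Labourie, B. Pozzetti and A. Wienhard, \emph{Positivity, cross-ratios, photons, and the Collar Lemma}, arXiv:2409.06294.

\bibitem[Bow]{Bow} B. Bowditch, \emph{A proof of McShane's identity via Markoff triples}, Bull. London Math. Soc. 28 (1996), 73--78.

\bibitem[BIPP]{BIPP} M. Burger, A. Iozzi, A. Parreau and M. B. Pozzetti, \emph{Positive crossratios, barycenters, trees and applications to maximal representations}, arXiv:2103.17161.

\bibitem[BIW]{BIW} M. Burger, A. Iozzi and A. Wienhard, \emph{Surface group representations with maximal Toledo invariant}, Ann. of Math. 172 (2010), 517--566.

\bibitem[CZZ]{CZZ} R. Canary, T. Zhang and A. Zimmer, \emph{Entropy rigidity for cusped Hitchin representations}, arXiv preprint, 2022.

\bibitem[Doa]{Doan} N. M. Doan, \emph{Ortho-integral surfaces}, arXiv:2112.10694.

\bibitem[FP]{FP} F. Fanoni and M. B. Pozzetti, \emph{Basmajian-type inequalities for maximal representations}, arXiv:1611.00286.

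\bibitem[FK]{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem[FG]{FG} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006), 1--211.

\bibitem[GGKW]{GGKW} F. Gu\'eritaud, O. Guichard, F. Kassel and A. Wienhard, \emph{Anosov representations and proper actions}, Geom. Topol. 21 (2017), 485--584.

\bibitem[GLW]{GLW} O. Guichard, F. Labourie and A. Wienhard, \emph{Positivity and representations of surface groups}, arXiv:2106.14584.

\bibitem[GW]{GW} O. Guichard and A. Wienhard, \emph{Generalizing Lusztig's total positivity}, arXiv:2208.10114.

\bibitem[He1]{He1} Y. M. He, \emph{Basmajian-type identities and Hausdorff dimension of limit sets}, arXiv:1602.06351.

\bibitem[He2]{He2} Y. M. He, \emph{Identities for hyperconvex Anosov representations}, arXiv:1909.11595.

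\bibitem[HW]{HW} Y. M. He and C. Wu, \emph{Basmajian's identity over non-Archimedean local fields}, arXiv:2212.09992.

\bibitem[HS]{HS} Y. Huang and Z. Sun, \emph{McShane identities for higher Teichm\"uller theory and the Goncharov--Shen potential}, arXiv:1901.02032.

\bibitem[LM]{LM} F. Labourie and G. McShane, \emph{Cross ratios and identities for higher Teichm\"uller--Thurston theory}, Duke Math. J. 149 (2009), 279--345.

\bibitem[PSW]{PSW} M. B. Pozzetti, A. Sambarino and A. Wienhard, \emph{Conformality for a robust class of non-conformal attractors}, J. Reine Angew. Math. 774 (2021), 1--51.

\bibitem[Tit]{Tits} J. Tits, \emph{Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif sur un corps quelconque}, J. Reine Angew. Math. 247 (1971), 196--220.

\bibitem[VY]{VY} N. G. Vlamis and A. Yarmola, \emph{Basmajian's identity in higher Teichm\"uller--Thurston theory}, arXiv:1504.00649.

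\bibitem[Yao]{Yao} Z. Yao, \emph{Critical exponent rigidity for $\Theta$-positive representations}, arXiv:2505.17559.

\end{thebibliography}

\end{document}
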